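\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}

\title{Sharp No-Collusion Theorems for Learning Agents\\ in All Logit Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan and Zerah proved that Domination-Avoiding agents do not collude in a symmetric Bertrand duopoly with Logit demand. They also proved that external-regret minimizers may collude there if buyers have no outside option. We extend their no-collusion theorem to any number of firms with arbitrary qualities and costs, with optimal bounds on the distance to equilibrium and with the exact exponent of the worst-case convergence time. We then determine when external-regret minimization alone prevents collusion. In a symmetric market this happens if and only if the equilibrium share of the outside option reaches a threshold, which we compute for every number of firms. The duopoly threshold, about $3.03\%$, suffices in every Logit market in which firms do not price below cost. The market of Calvano et al.\ lies above it, so no pair of external-regret minimizers can collude in that market.
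\end{abstract}

\section{Introduction}

Sellers increasingly leave their prices to learning algorithms, and the algorithms do not always compete. In the simulations of Calvano et al.\ \cite{CCDP20}, two Q-learning sellers facing Logit demand settle well above the Nash prices. Their market has become a standard test case for a basic question: which properties of a learning algorithm rule out such an outcome?

Nisan and Zerah \cite{NZ26} gave one answer. They call an agent \emph{Domination-Avoiding} (DA) if it learns to stop using actions that some other action has beaten in nearly every past round. The class contains Mean-Based learners and internal-regret minimizers. They show that DA agents abandon all iteratively purely dominated actions. They conclude that in a symmetric Logit duopoly, on a price grid with gaps at most $\epsilon$, DA agents end up within $2\epsilon$ of the Nash price. Bichler, Durmann and Oberlechner \cite{BDO24} study Mean-Based learners in symmetric Bertrand games along similar lines. Both works have a precedent in Milgrom and Roberts \cite{MR90,MR91}, who showed that the continuous Logit game is dominance solvable and that adaptive learning leads to its equilibrium.

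The theorem of \cite{NZ26} concerns two identical firms, and it comes with no rate. Our first result keeps its conclusion and removes the restrictions on the market. Below, $p^*$ is the Nash equilibrium of the continuous game and $\mu$ is the buyers' price sensitivity.

\begin{theorem}\label{thm:da}
Consider a Logit market with $n\ge2$ firms and arbitrary qualities, costs and outside option. Let each firm $i$ use a DA agent on its own $\epsilon$-dense grid whose range contains $p_i^*$. Then
\[
\lim_{T\to\infty}\ \Pr_{t\sim U(1\dots T)}\Big[\max_i|p_i^t-p_i^*|\le\Lambda\epsilon\Big]=1,
\qquad
\Lambda=\min\Big\{2,\ \tfrac12+\tfrac1{\sqrt3}+O(\mu\epsilon)\Big\},
\]
where the implied constant is absolute. Neither $2$ nor $\frac12+\frac1{\sqrt3}$ can be replaced by a smaller constant.
\end{theorem}

How long does convergence take? In general games, standard learners can need exponentially many rounds to eliminate dominated actions \cite{WXY21}. The known time bounds for Mean-Based learners in first-price auctions and classical Bertrand games are also exponential in the size of the grid \cite{D+22,ACKRZ24}. For Logit markets we find the exact worst case over all sequences of play that avoid domination at a given level.

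Let $\kappa$ be the spectral radius of the Jacobian of the best-response map at $p^*$. We will see that $0<\kappa\le\frac12$. Let $\err(t)$ count the rounds up to $t$ in which some firm plays a price that is $\delta$-dominated at that time (Definition~\ref{def:da}). Call round $t$ \emph{$r$-far} if $\max_i|p_i^t-p_i^*|>2\epsilon+r$.

\begin{theorem}\label{thm:rate}
Fix a Logit market, a price range, and $\delta\in(0,\frac12)$. Let $\gamma=\ln(1/\delta)/\ln(1/\kappa)$.
\begin{enumerate}
\item[(a)] For every $\gamma'>\gamma$ there are $\theta,C,\epsilon_0>0$ such that the following holds on all grids with $\epsilon\le\epsilon_0$. If a sequence of play has $\err(t)\le\theta t$ for all $t\ge t_0$, then for all $r>0$ and $T$, at most $Ct_0r^{-\gamma'}+\err(T)$ of its first $T$ rounds are $r$-far.
\item[(b)] For every $\gamma'<\gamma$ there is a $t_0$ such that the following holds for each small $r>0$ and all sufficiently fine grids. Some sequence of play uses no $\delta$-dominated price after round $t_0$, and its first $r^{-\gamma'}$ rounds are all $r$-far.
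\end{enumerate}
\end{theorem}

\subsection*{When External Regret Is Enough}

Is domination avoidance needed at all? The limit distributions of external-regret minimizers are the Coarse Correlated Equilibria (CCE). These can be collusive in classical Bertrand games \cite{NP10,MLJR26} and in auctions \cite{FLN16}. Nisan and Zerah construct collusive CCEs for the Logit duopoly too. Their construction has no outside option, however, and the market of \cite{CCDP20} has one.

The outside option turns out to decide the matter. Let $q_0$ be the fraction of buyers who take it at the Nash prices.

\begin{theorem}\label{thm:cce}
There are thresholds $q^*_n$, defined by \eqref{eq:threshold} below, with $0.030<q_2^*<0.031$ and $e^{-n-2}/n\le q_n^*\le e^{1-n}/n$, such that the following hold.
\begin{enumerate}
\item[(a)] In a symmetric market with $n$ firms, $p^*$ is the only CCE if and only if $q_0\ge q_n^*$. If $q_0<q_n^*$, there is a CCE, supported on prices at least $p^*$, in which every firm earns more than its Nash profit.
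\item[(b)] In an arbitrary Logit market with $q_0\ge q_2^*$, the profile $p^*$ is the only CCE, provided that prices below cost are not allowed or that no firm has a Nash share above $2/3$.
\item[(c)] Suppose the hypothesis of uniqueness in (a) or (b) holds with $q_0$ strictly above the threshold. Then for each price range there is a $C$ such that every sequence of play on $\epsilon$-dense grids satisfies
\[
\frac1T\sum_{t=1}^T\|p^t-p^*\|^2\le C\Big(\epsilon^2+\frac{\mathrm{Reg}(T)}{T}\Big).
\]
Here $\mathrm{Reg}(T)$ is the largest external regret of a firm, or $0$ if all regrets are negative.
\end{enumerate}
\end{theorem}

By (a), the constant in (b) is optimal. The proviso in (b) cannot be dropped (Remark~\ref{rem:cost}). The threshold decays exponentially in $n$, which parallels the decay of CCE profits in classical Bertrand games \cite{NP10,MLJR26}.

The parameters of \cite{CCDP20} (quality $2$, cost $1$, outside quality $0$, $\mu=4$) give $q_0\approx0.057$. In that market, therefore, \emph{all} external-regret minimizers approach the competitive price, up to the grid error. Nisan and Zerah saw Multiplicative Weights and Follow the Perturbed Leader converge there, and asked whether the regret guarantee itself was responsible. For these parameters it is sufficient.

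One might hope to merge Theorems~\ref{thm:da} and~\ref{thm:cce} into one statement about a larger class of agents. No such class exists. A related phenomenon for swap regret in classical Bertrand games appears in \cite{MLJR26}.

\begin{proposition}\label{prop:mix}
In every Logit duopoly and for every $\eta>0$, a DA agent and an external-regret minimizer can both price above $p^*$ in all but an $\eta$ fraction of the rounds, and both earn more than their Nash profits. This happens on arbitrarily fine grids, with prices that do not depend on the grid.
\end{proposition}

\section{Preliminaries and Notations}

\subsection{The Bertrand Logit Oligopoly Model}

Firm $i\in\{1,\dots,n\}$ has quality $a_i$ and marginal cost $c_i\ge0$, and sets a price $p_i\ge0$. The outside option has quality $a_0\in[-\infty,\infty)$. We work with the \emph{markups} $x_i=\mu(p_i-c_i)$. With $v_i=e^{\mu(a_i-c_i)}$ and $v_0=e^{\mu a_0}$, the share and the profit (multiplied by $\mu$) of firm $i$ are
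\[
Q_i(x)=\frac{v_ie^{-x_i}}{v_0+\sum_jv_je^{-x_j}},\qquad u_i(x)=x_iQ_i(x).
\]
The market is \emph{symmetric} if all firms have the same quality and the same cost. The odds $\Omega_i=Q_i/(1-Q_i)$ decrease strictly in $x_i$ and increase strictly in every other markup. We have $\partial_iu_i=Q_i(1-x_i(1-Q_i))$. Hence $u_i$ is strictly unimodal in $x_i$, and its peak is the solution of $x_i=1+\Omega_i(x)$. We denote this best response by $F_i(x_{-i})$.

\paragraph{The Competitive Benchmark:}
The equations $x_i=1+\Omega_i(x)$ describe the critical points of the function $\sum_i(\ln x_i-x_i)-\ln(v_0+\sum_jv_je^{-x_j})$. It is strictly concave and attains its maximum on $(0,\infty)^n$, so there is a unique pure Nash equilibrium $x^*$. We write
\[
q_i=Q_i(x^*),\qquad q_0=1-\sum_{i\ge1}q_i,\qquad o_i=\frac{q_i}{1-q_i},\qquad \rho_i=1-q_0-q_i,\qquad m_i=q_i\rho_i .
\]
Thus $x_i^*=1+o_i=1/(1-q_i)$, and $\rho_i$ is the total share of the rivals of $i$. Sums over $j\ne i$ range over firms only.

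\paragraph{Price Grids:}
A finite grid is \emph{$\epsilon$-dense} if consecutive prices differ by at most $\epsilon$. Consecutive markups then differ by at most $\eb=\mu\epsilon$. A \emph{price range} is a choice of endpoints for each firm's grid, with $p_i^*$ strictly between them.

Let $g(t)=t/(1-e^{-t})=\frac t2+\frac t2\coth\frac t2$ and $g_\pm=g(\pm\eb)$. The function $g$ is increasing, $g(0)=1$, and
\begin{equation}\label{eq:g}
g_+-g_-=\eb,\qquad g_+g_-\le1,\qquad 1-g_-\le\eb/2,\qquad \ln(1/g_-)\le\eb .
\end{equation}
The next lemma is the computation behind the threshold functions of \cite{NZ26}, written for $n$ firms.

\begin{lemma}\label{lem:step}
For $\Delta\neq0$, the gain $u_i(x_i-\Delta,x_{-i})-u_i(x)$ has the sign of $\Delta\cdot\big(x_i-g(\Delta)(1+\Omega_i(x))\big)$.
\end{lemma}

In particular, if one price is at least as good as a lower one, it remains so when the rivals raise their prices. If it is at least as good as a higher one, it remains so when they lower their prices. We call this \emph{single crossing}.

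\subsection{Learning Agents}

\begin{definition}[\cite{NZ26}]\label{def:da}
An action $a$ is \emph{$\delta$-dominated} at time $t$ if there is an action $a'$ such that $a$ was at least as good as $a'$ in at most $\delta t$ of the rounds $1,\dots,t$. An agent is \emph{Domination-Avoiding} if for every behavior of its opponents and every $\eta>0$ there is a $\delta>0$ such that, for all large $T$, it plays a $\delta$-dominated action at a uniformly random time $t\le T$ with probability at most $\eta$.
\end{definition}

An action of player $i$ \emph{survives} if the probability that $i$ plays it at a uniformly random time $t\le T$ does not tend to $0$. We use one result of Nisan and Zerah.

\begin{lemma}[{\cite[Lemma 4.1]{NZ26}}]\label{lem:nz}
Let all players of a finite game use DA agents. If $a_i$ survives and $a_i'$ is any action of player $i$, then $u_i(a_i,a_{-i})\ge u_i(a_i',a_{-i})$ for some profile $a_{-i}$ of surviving actions.
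\end{lemma}

The \emph{external regret} of firm $i$ is $\max_\xi\sum_{t\le T}(u_i(\xi,x^t_{-i})-u_i(x^t))$, where $\xi$ ranges over its grid. An external-regret minimizer keeps it at most $o(T)$ against all opponents. A distribution over profiles is a \emph{CCE} if $\E\,u_i(\xi,x_{-i})\le\E\,u_i(x)$ for all $i$ and all allowed $\xi$. Unless a grid is mentioned, CCEs refer to the continuous game.

Our examples use a standard device (see, e.g., \cite{MP17}). Fix a periodic sequence of grid profiles, called a \emph{script}. A firm follows the script until some rival departs from it, and then switches permanently to a fallback algorithm.

\begin{lemma}\label{lem:script}
If no fixed price beats the script for firm $i$ on average over a period, then a suitable fallback makes the firm an external-regret minimizer. If every scripted price of firm $i$ is a grid best response in some round of the period, then a suitable fallback makes it DA.
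\end{lemma}

The proofs of Lemmas~\ref{lem:step} and~\ref{lem:script} are in Appendix~\ref{app:2}.

\section{Domination-Avoiding Agents Compete in Every Logit Market}

By Lemmas~\ref{lem:step} and~\ref{lem:nz}, the highest surviving markups satisfy the equilibrium equations as inequalities, with an extra factor $g_+$. The lowest do so with the factor $g_-$. The difficulty is that a firm with a large share follows its rivals almost one for one, so the best-response map is not a contraction uniformly over markets. We get around this by considering the two most displaced firms together. They cannot both be large, since $o_io_j\le1$.

\begin{lemma}\label{lem:stab}
Let $\sigma\in\{1,-1\}$, and put $g=g_+$ if $\sigma=1$ and $g=g_-$ otherwise. Let $x$ be a profile and $d_i=\sigma(x_i-x_i^*)$. If $\sigma\big(x_i-g(1+\Omega_i(x))\big)\le0$ for every $i$ with $d_i>0$, then $\max_id_i\le\Lambda\eb$, with $\Lambda$ as in Theorem~\ref{thm:da}.
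\end{lemma}

This lemma gives Theorem~\ref{thm:da}. The extremal market for fine grids is a duopoly with shares $\sqrt3-1$ and $2-\sqrt3$. So the asymptotic radius $\epsilon$ noted in \cite{NZ26} for symmetric duopolies does not extend to asymmetric ones.

For Theorem~\ref{thm:rate} we eliminate whole intervals of prices at once. Each stage of elimination shrinks the distance to equilibrium by a factor close to $\kappa$. It also multiplies the elapsed time by about $1/\delta$, because the earlier rounds must become a $\delta$ fraction of the history. A sequence that delays every best response as long as it can shows that both factors are exact. The proofs are in Appendix~\ref{app:3}.

\section{A Small Outside Option Stops Regret Minimizers from Colluding}

We test a CCE against a single deviation for each firm, namely its Nash price. Put
\[
R_i(x)=u_i(x_i^*,x_{-i})-u_i(x).
\]
Every CCE has $\E R_i\le0$, so we look for a positive combination of the $R_i$ that is nonnegative everywhere. Summing regrets against a fixed profile is a familiar method \cite{EMN09,R15}. The work here lies in choosing the weights and proving the resulting inequality with its sharp constant.

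Use the coordinates $y_i=1-e^{-(x_i-x_i^*)}<1$, so that $y_i>0$ means a price above Nash. Let
\[
h(y)=y+(1-y)\ln(1-y),\qquad f(Y)=\frac{Y}{1-Y},\qquad Y_{-i}=\sum_{j\ne i}q_jy_j,\qquad D=1-\sum_{j}q_jy_j .
\]
The function $h$ is convex and is positive except at $0$. The function $f$ is convex and increasing on $Y<1$. Also $D>0$.

\begin{lemma}\label{lem:identity}
$R_i=(q_i/D)\,B_i$, where $B_i=h(y_i)-o_i\,y_i\,f(Y_{-i})$.
\end{lemma}

We weight each firm by the share of its rivals. This gives
\begin{equation}\label{eq:sum}
\sum_i\rho_iR_i=\frac{H(y)-X(y)}{D},\qquad H(y)=\sum_im_ih(y_i),\qquad X(y)=\sum_im_io_iy_if(Y_{-i}).
\end{equation}
In a symmetric market with Nash shares $q$, the quantity $B_i$ is nonnegative at all common prices above Nash exactly when
\begin{equation}\label{eq:threshold}
h(y)\ \ge\ \frac{(n-1)q^2y^2}{(1-q)\big(1-(n-1)qy\big)}\qquad\text{for all }y\in(0,1).
\end{equation}
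The right side increases in $q$, and the inequality holds for small $q$ because $h(y)\ge y^2/2$. Let $\bar q_n$ be the largest $q\le1/n$ that satisfies \eqref{eq:threshold}, and define $q_n^*=1-n\bar q_n$. Numerically, $q_2^*\approx0.0303$.

The next two lemmas compare $X$ with $H$ above and below the Nash prices. The first says that the symmetric duopoly is the worst of all markets.

\begin{lemma}[Raised Prices]\label{lem:up}
Suppose that $q_0\ge q_2^*$, or that the market is symmetric and $q_0\ge q_n^*$. Then there is a $\theta_+\le1$ with $X(y)\le\theta_+H(y)$ for all $y\ge0$. If $q_0$ is strictly above the threshold, then $\theta_+<1$.
\end{lemma}

\begin{lemma}[Lowered Prices]\label{lem:down}
Suppose that $q_0>0$ and all $q_i\le2/3$, or that $q_0\ge0.03$ and markups are restricted to be nonnegative. Then there is a $\theta_-<1$ with $X(y)\le\theta_-H(y)$ for all allowed $y\le0$.
\end{lemma}

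For the converse we mix the Nash profile with a small amount of another distribution. Perturbations of this kind go back to G\'erard-Varet and Moulin \cite{GM78}.

\begin{lemma}\label{lem:perturb}
Let $\tau$ be a finitely supported distribution with $\E_\tau R_i<0$ for all $i$. For all small $t>0$, playing $x^*$ with probability $1-t$ and $\tau$ with probability $t$ is a CCE.
\end{lemma}

Appendix~\ref{app:4} proves these lemmas and derives Theorem~\ref{thm:cce} and Proposition~\ref{prop:mix}.

\section{Conclusion and Future Work}

Domination avoidance prevents collusion in every Logit market, and we have found the best constants and the worst-case time exponent for this statement. External-regret minimization prevents it once about three percent of the buyers stay out of the market at equilibrium, as long as no firm sells below cost.

Several questions remain. For an individual asymmetric market with $q_0<q_2^*$, we have no explicit test for the uniqueness of the CCE. Below the threshold, we do not determine how much profit a CCE can reach. In Theorem~\ref{thm:rate}, the level $\delta$ that a particular algorithm achieves may depend on the grid. Finally, nothing here constrains agents that plan ahead, such as the Q-learners of \cite{CCDP20}.

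\appendix

\section{Deferred Proofs from Section 2}\label{app:2}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
With $Z=1/\Omega_i(x)$, the two profits are $(x_i-\Delta)/(1+Ze^{-\Delta})$ and $x_i/(1+Z)$. Their difference has the sign of
\[
x_iZ(1-e^{-\Delta})-\Delta(1+Z)=Z(1-e^{-\Delta})\big(x_i-g(\Delta)(1+\Omega_i(x))\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:script}]
In the first case, the regret accumulated along the script is bounded above by a constant. So a fresh copy of any external-regret minimizer will do as the fallback.

In the second case, use fictitious play on the entire history. Let $N$ be the period. While the script is followed, the price at time $t$ has been a best response in at least $\lfloor(t-1)/N\rfloor$ rounds. For large $t$ it is therefore not $\delta$-dominated when $\delta<1/N$. In a finite game, payoff differences are bounded, and the nonzero ones are bounded away from zero. So for small $\delta$ and large $t$, a $\delta$-dominated price has a smaller total payoff over rounds $1,\dots,t-1$ than the price that dominates it, and fictitious play does not choose it.
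\end{proof}

\section{Deferred Proofs from Section 3}\label{app:3}

\subsection{The Distance to Equilibrium}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $\bar d_i=\max(0,\max_{j\ne i}d_j)$ and $\zeta=|g-1|$. Compare $v_0+\sum_{j\neq i}v_je^{-x_j}$ with its value at $x^*$. This gives $\Omega_i(x)\le o_ie^{\bar d_i-d_i}$ if $\sigma=1$, and $\Omega_i(x)\ge o_ie^{d_i-\bar d_i}$ if $\sigma=-1$. Since $x_i^*=1+o_i$, the hypothesis yields
\begin{equation}\label{eq:di}
d_i-\zeta\le o_i\,\sigma\big(ge^{\sigma(\bar d_i-d_i)}-1\big)\qquad\text{whenever }d_i>0 .
\end{equation}
Let $d_1$ be the largest of the $d_i$, and put $W=d_1-\zeta$. We may assume $W>0$, since otherwise the bounds in \eqref{eq:two} below are immediate. Set
\[
\Delta=d_1-\bar d_1\ge0,\qquad A=\sigma(ge^{-\sigma\Delta}-1),\qquad A'=\sigma(ge^{\sigma\Delta}-1)\ge A .
\]
By \eqref{eq:di}, $W\le o_1A$. Hence $A>0$, which means $\Delta<|\ln g|$.

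We claim that $W(W-\Delta)\le AA'$. This is clear if $W\le\Delta$. Otherwise $\bar d_1-\zeta=W-\Delta>0$. Then $\bar d_1=d_2$ for some other firm $2$, and $\bar d_2=d_1$. Now \eqref{eq:di} gives $W-\Delta\le o_2A'$. The claim follows because $q_1+q_2\le1$ implies $o_1o_2\le1$.

Since $AA'=g^2+1-2g\cosh\Delta\le\zeta^2-g\Delta^2$, we obtain $W^2-W\Delta+g\Delta^2\le\zeta^2$. This implies both $W\le\Delta+\zeta$ and $(1-\frac1{4g})W^2\le\zeta^2$. Therefore
\begin{equation}\label{eq:two}
d_1\le2\zeta+|\ln g|,\qquad\text{and}\qquad d_1\le\zeta\Big(1+\sqrt{\tfrac{4g}{4g-1}}\Big)\quad\text{if }g>\tfrac14 .
\end{equation}
For $g=g_-$, the first bound is at most $2\eb$ by \eqref{eq:g}. For $g=g_+$, the second is at most $(g-1)(2+2/g)=2(g-1/g)\le2(g_+-g_-)=2\eb$. For $\eb\le1$ we have $g_->\frac14$ and $g_\pm=1\pm\eb/2+O(\eb^2)$, so the second bound is $(\frac12+\frac1{\sqrt3}+O(\eb))\eb$. For $\eb>1$, take the implied constant large enough that $\Lambda=2$.
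\end{proof}

For a real $g>0$, let $\Phi_i^g(x)$ be the unique $\xi$ with $\xi=g(1+\Omega_i(\xi,x_{-i}))$. The map $\Phi^g$ is smooth in $(g,x)$ and nondecreasing in both, and $\Phi^1=F$. For $j\ne i$, implicit differentiation gives
\begin{equation}\label{eq:jac}
\partial_jF_i=Q_i(F_i(x_{-i}),x_{-i})\cdot\frac{v_je^{-x_j}}{v_0+\sum_{k\ne i}v_ke^{-x_k}},\qquad\text{and}\qquad \partial_g\Phi_i^g\big|_{g=1}=1 .
\end{equation}
So the Jacobian $J$ of $F$ at $x^*$ has $J_{ij}=o_iq_j$ for $j\ne i$, and $J_{ii}=0$. Let $\nu>0$ be its Perron vector, so that $J\nu=\kappa\nu$ with $\kappa>0$. Since $\rho_io_i\le q_i$,
\[
\kappa\sum_im_i\nu_i^2=\sum_{i\ne j}m_iJ_{ij}\nu_i\nu_j\le\sum_{i<j}q_iq_j(q_i+q_j)\nu_i\nu_j\le\frac12\sum_im_i\nu_i^2 .
\]
Thus $\kappa\le\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:da}]
Let $\bar x_i$ be the highest surviving markup of firm $i$. Suppose $\bar x_i>x_i^*$, so that the grid has a next lower markup. If $\bar x_i>g_+(1+\Omega_i(\bar x))$, then by Lemma~\ref{lem:step} that lower markup is strictly better against every $x_{-i}\le\bar x_{-i}$. This contradicts Lemma~\ref{lem:nz}. So $\bar x$ satisfies the hypothesis of Lemma~\ref{lem:stab} with $\sigma=1$. In the same way, the lowest surviving markups satisfy it with $\sigma=-1$. All surviving prices are thus within $\Lambda\epsilon$ of $p^*$, and the finitely many other prices have vanishing probability.

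For sharpness, let $\bar x=\Phi^{g_+}(\bar x)$, and give firm $i$ a grid of markups with spacing $\eb$ through $\bar x_i$. By Lemma~\ref{lem:step}, the markups $\bar x_i$ and $\bar x_i-\eb$ earn the same against $\bar x_{-i}$. By unimodality, both are grid best responses. By Lemma~\ref{lem:script}, there are DA agents that play $\bar x$ forever. Now consider two duopolies with $v_0=0$.

In the symmetric one, $x_i^*=2$ and we may take $\bar x_i=2g_+$. Then $(\bar x_i-x_i^*)/\eb\to2$ as $\eb\to\infty$.

In the second, choose the qualities so that $q_1=\sqrt3-1$ and $q_2=2-\sqrt3$. Then $J_{12}=q_1$ and $J_{21}=q_2$. For small $\eb$, the implicit function theorem and \eqref{eq:jac} give a fixed point with $\bar x-x^*=\frac{\eb}2(I-J)^{-1}\mathbf 1+O(\eb^2)$. Hence
\[
\frac{\bar x_1-x_1^*}{\eb}\longrightarrow\frac{1+q_1}{2(1-q_1q_2)}=\frac12+\frac1{\sqrt3}.\qedhere
\]
\end{proof}

\subsection{The Time to Equilibrium}

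\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Choose $\kappa'\in(\kappa,1)$ and $\theta\in(0,\delta)$ with $\ln\frac1{\delta-\theta}\le\gamma'\ln\frac1{\kappa'}$. Let $\mathcal B_0=[\ell^0,w^0]$ be the box of markups given by the price range. Define $\mathcal B_k=[\ell^k,w^k]$ by $\ell^{k+1}=\Phi^{g_-}(\ell^k)$ and $w^{k+1}=\Phi^{g_+}(w^k)$. By monotonicity, $\ell^k\le x^*\le w^k$.

\emph{The boxes shrink.} By \eqref{eq:jac}, the Jacobian of $F$ has nonnegative entries and row sums below $1$. So $F$ is a contraction of every closed sup-norm ball about $x^*$, and its iterates converge to $x^*$ from any starting point.

In the norm $\max_i|x_i|/\nu_i$, the matrix $J$ has norm $\kappa$. By continuity there is a closed ball $U$ about $x^*$ in this norm such that, for small $\epsilon$, both maps $\Phi^{g_\pm}$ are $\kappa'$-contractions of $U$ into itself. Some fixed iterate of $F$ takes $\ell^0$ and $w^0$ into the interior of $U$. For small $\epsilon$, the same iterates of $\Phi^{g_\pm}$ do so too. Lemma~\ref{lem:stab} applies to the fixed points of $\Phi^{g_\pm}$ in $U$. Hence there are $C_1$ and $\epsilon_0$ such that, for $\epsilon\le\epsilon_0$ and all $k\ge0$, every price profile in $\mathcal B_k$ is within $2\epsilon+C_1\kappa'^k$ of $p^*$.

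\emph{Play enters the boxes.} Let $N_k(t)$ count the rounds up to $t$ whose profile lies outside $\mathcal B_k$, and let $t_k=t_0(\delta-\theta)^{-k}$. We show by induction that $N_k(t)\le t_k+\err(t)$ for all $t$. This holds for $k=0$, since $N_0=0$.

Assume it for $k$, and let $t\ge t_{k+1}$. Then $N_k(t)\le(\delta-\theta)t+\theta t=\delta t$. A grid markup of firm $i$ above $w_i^{k+1}$ exceeds $x_i^*$, so it has a lower neighbor on the grid. By Lemma~\ref{lem:step}, that neighbor is strictly better in every round whose profile lies in $\mathcal B_k$. The markup is therefore $\delta$-dominated at time $t$. The same holds for markups below $\ell_i^{k+1}$. So from time $t_{k+1}$ on, every round outside $\mathcal B_{k+1}$ is counted by $\err$. This completes the induction.

Take the least $k$ with $C_1\kappa'^k\le r$. If $k=0$, no round is $r$-far. Otherwise at most $t_k+\err(T)$ rounds are $r$-far, and $t_k\le t_0(\delta-\theta)^{-1}(C_1/r)^{\gamma'}$.
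\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Choose $\lambda\in(2,1/\delta)$ and $\kappa''\in(0,\kappa)$ with $\gamma'':=\ln\lambda/\ln(1/\kappa'')>\gamma'$. Fix $t_0>1/(1-\delta\lambda)$. For small $\eta>0$, the profile $x^{(0)}=x^*+\eta\nu$ lies inside the range, and on $[x^*,x^{(0)}]$ the Jacobian of $F$ lies entrywise between $(\kappa''/\kappa)J$ and $\frac32J$. The iterates $x^{(k+1)}=F(x^{(k)})$ then satisfy $x^{(1)}<x^{(0)}$ and $x^{(k)}-x^*\ge\eta\kappa''^k\nu$.

Let $\tilde x^{(0)}$ be a grid profile nearest to $x^{(0)}$, and let $\tilde x^{(k+1)}$ consist of the highest grid best responses to $\tilde x^{(k)}$. For each $k$ we have $\tilde x^{(k)}\to x^{(k)}$ as $\epsilon\to0$. In particular $\tilde x^{(1)}\le\tilde x^{(0)}$ on fine grids. The highest best response is monotone by single crossing, so the whole sequence is nonincreasing.

Play $\tilde x^{(0)}$ until round $t_0$, and play $\tilde x^{(k)}$ in the rounds $t_0\lambda^{k-1}<t\le t_0\lambda^k$, which we call phase $k$. Consider a round $t$ in phase $k\ge1$. The markup $\tilde x_i^{(k)}$ is a grid best response to $\tilde x^{(k-1)}$, so single crossing gives two facts.
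\begin{itemize}
\item It was at least as good as any lower markup in all rounds before phase $k$. There are at least $t_0\lambda^{k-1}-1>\delta t$ of these.
\item It was at least as good as any higher markup in all rounds of phases $k-1$ and $k$ so far. There are more than $t(1-1/\lambda)>\delta t$ of these.
\end{itemize}
Hence it is not $\delta$-dominated.

Let $k$ be the largest integer with $\eta\kappa''^k\nu_1\ge2\mu r$. On sufficiently fine grids, all rounds up to $t_0\lambda^k$ are $r$-far. Finally, $\lambda^k$ is at least a positive constant times $r^{-\gamma''}$, which exceeds $r^{-\gamma'}$ for small $r$.
\end{proof}

\section{Deferred Proofs from Section 4}\label{app:4}

Throughout this appendix, $w_i=1-y_i=e^{-(x_i-x_i^*)}$ and $\pi_{ij}=q_j/\rho_i$. For each $i$, the numbers $\pi_{ij}$ with $j\ne i$ sum to $1$. Since $m_i\pi_{ij}=q_iq_j$,
\begin{equation}\label{eq:pairs}
H(y)=\sum_{i<j}q_iq_j\big(h(y_i)+h(y_j)\big).
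\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
We have $u_i(x)=(x_i^*-\ln w_i)q_iw_i/D$ and $u_i(x_i^*,x_{-i})=x_i^*q_i/(1-Y_{-i})$. Also $D=1-Y_{-i}-q_iy_i$ and $1/(1-Y_{-i})=1+f(Y_{-i})$. Hence
\[
DR_i/q_i=x_i^*y_i\big(1-q_i-q_if(Y_{-i})\big)+w_i\ln w_i .
\]
Now use $x_i^*(1-q_i)=1$ and $x_i^*q_i=o_i$.
\end{proof}

\subsection{The Thresholds}

Let $K(y)=y^2/h(y)$, with $K(0)=2$. Taylor's formula gives
\[
\frac1{K(y)}=\int_0^1\frac{1-v}{1-vy}\,dv .
\]
So $K$ is a constant multiple of a weighted harmonic mean of positive affine functions. It is therefore concave on $(-\infty,1)$.

For $n=2$, substitute $s=q/(1-q)$ in \eqref{eq:threshold}. This gives $q_2^*=(1-s_*)/(1+s_*)$, where $s_*$ is the largest $s\le1$ such that
\begin{equation}\label{eq:s}
K(1-w)\le\frac{1+sw}{s^2}\qquad\text{for all }w\in(0,1).
\end{equation}

\begin{lemma}\label{lem:const}
We have $0.94\le s_*<0.9417$, and hence $0.030<q_2^*<0.031$. For all $n\ge2$, we have $e^{-n-2}/n\le q_n^*\le e^{1-n}/n$.
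\end{lemma}

\begin{proof}
At $w=0.26$, the concave function $K(1-w)$ has value $1.40496\ldots$ and slope $1.05857\ldots$. It therefore lies below $1.13+1.06w$, which lies below $(1+0.94w)/0.94^2$. On the other hand, for $s=0.9417$ we have $K(3/4)=1.3943\ldots>1.3932>(1+s/4)/s^2$.

For general $n$, put $q_0=1-nq$ and $w=1-y=e^{-d}$. Then $y^2-h(y)=w(d-y)$, and \eqref{eq:threshold} rearranges to
\begin{equation}\label{eq:thr2}
\frac{q_0}{q}\,h(y)+\frac{q_0}{1-q}\,y^2\ \ge\ e^{-d}\big(d-y-(n-1)h(y)\big).
\end{equation}
The inequality $d-y\le(1+d)h(y)$ is equivalent to $2+2d+d^2\le2e^d$, so it holds. The right side of \eqref{eq:thr2} is thus at most $h(y)e^{-d}(d-n+2)\le h(y)e^{1-n}$. So \eqref{eq:thr2} holds when $q_0\ge e^{1-n}/n$. This proves the upper bound, and it shows that $\bar q_n\ge0.8/n$.

At $d=n+1$, the right side is at least $e^{-n-1}$ and the left side is at most $q_0/(q(1-q))$. Taking $q=\bar q_n$ gives $q_n^*\ge0.4\,e^{-n-1}/n\ge e^{-n-2}/n$.
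\end{proof}

\subsection{Raised Prices}

The key step extends \eqref{eq:s} from one price to two.

\begin{lemma}\label{lem:twofirm}
For $y_1,y_2\in[0,1)$ and $\omega=\sqrt{w_1w_2}$,
\[
h(y_1)+h(y_2)\ \ge\ \frac{2s_*^2}{1+s_*\omega}\;y_1y_2 .
\]
\end{lemma}

\begin{proof}
Put $c=2s_*^2/(1+s_*\omega)$ and $\psi(w)=w\ln w+(c-1)w$. The left side minus the right side equals
\[
G=2-c-c\omega^2+\psi(w_1)+\psi(w_2).
\]

\emph{Case 1: $\omega\ge0.08$.} The function $\ln\omega+c+1$ increases in $\omega$, because $(1+s_*\omega)^2\ge4s_*\omega$ makes its derivative at least $(1-s_*^2/2)/\omega$. At $\omega=0.08$ it is at least $-2.526+1.643+1>0$. Write $w_{1,2}=\omega e^{\pm t}$. Since $t\sinh t\ge2(\cosh t-1)$,
\begin{align*}
\psi(w_1)+\psi(w_2)&=2\omega\big[(\ln\omega+c-1)\cosh t+t\sinh t\big]\\
&\ge2\psi(\omega)+2\omega(\ln\omega+c+1)(\cosh t-1)\ \ge\ 2\psi(\omega).
\end{align*}
So $G\ge2h(1-\omega)-c(1-\omega)^2$, which is nonnegative by \eqref{eq:s}.

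\emph{Case 2: $\omega<0.08$.} Write $w_1=e^{-c}a^2$ and $w_2=e^{-c}b^2$, where we may assume $0<a\le b$. With $\varphi(v)=v\ln v-v+1\ge0$, we have
\[
\psi(w_1)+\psi(w_2)=e^{-c}\big(\varphi(a^2)+\varphi(b^2)-2\big).
\]
Let $\beta=2/\sqrt e$, which is the maximum of $a(1-2\ln a)$. Then $\varphi(a^2)\ge1-\beta a$. Also $\varphi(b^2)=(1-b)^2+2b\varphi(b)\ge(1-b)^2$. Moreover,
\[
\beta a-(1-b)^2=\beta ab+\beta a(1-b)-(1-b)^2\le\beta ab+\beta^2a^2/4\le1.6\,ab .
\]
Since $e^{-c}ab=\omega$, it follows that $G\ge2-c-e^{-c}-c\omega^2-1.6\omega$.

By Lemma~\ref{lem:const}, $c\le1.774/(1+0.94\omega)\le1.774-1.5\omega$. The function $c+e^{-c}$ increases in $c>0$, and $e^{-1.774+1.5\omega}\le0.17+0.28\omega$ for $\omega\le0.08$. Therefore
\[
G\ge0.056-0.38\omega-1.774\omega^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
First let the market be arbitrary, with $q_0\ge q_2^*$. Put $s=(1-q_0)/(1+q_0)\le s_*$ and $O_i=\rho_i/(1-\rho_i)$. Since $q_i\rho_i\le(1-q_0)^2/4$,
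\begin{equation}\label{eq:P}
P_i:=o_iO_i=\frac{q_i\rho_i}{q_0+q_i\rho_i}\le s^2 .
\end{equation}
We have $Y_{-i}=\sum_j\pi_{ij}\,\rho_iy_j$ and $f(\rho_iy_j)=O_iy_j/(1+O_iw_j)$. Jensen's inequality for $f$ gives
\[
X(y)\le\sum_{i<j}q_iq_j\,y_iy_j\Big(\frac{P_i}{1+O_iw_j}+\frac{P_j}{1+O_jw_i}\Big).
\]
Fix a pair, and let $P=\max(P_i,P_j)$ and $\omega=\sqrt{w_iw_j}$. Since $O_i\ge o_j$ and $O_j\ge o_i$, we have $O_iO_j\ge P$.

For $a,b\ge0$ and $0\le c\le1$ with $ab\ge c^2$, we have $\frac1{1+a}+\frac1{1+b}\le\frac2{1+c}$. To see this, decrease $a$ until $ab=c^2$. The left side is then $1+(1-c^2)/(1+a+b+c^2)$, and $a+b\ge2c$. Apply this with $c=\sqrt P\,\omega$. The bracket above is at most
\[
\frac{2P}{1+\sqrt P\,\omega}\le\frac{2s^2}{1+s\omega}\le\frac s{s_*}\cdot\frac{2s_*^2}{1+s_*\omega}.
\]
By Lemma~\ref{lem:twofirm} and \eqref{eq:pairs}, $X\le(s/s_*)H$. So $\theta_+=s/s_*$ works.

Now let the market be symmetric with shares $q\le\bar q_n$, and drop the subscripts on $o,\rho,m$. Let $\bar y$ be the mean of the $y_i$, and let $Y=nq\bar y<1$. For fixed $Y$, the function
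\[
y\mapsto yf(Y-qy)=\frac{y}{1-Y+qy}-y
\]
is concave on $y\ge0$. By Jensen's inequality, \eqref{eq:threshold} for $\bar q_n$, and the convexity of $h$,
\[
X(y)\le nm\,o\,\bar yf(\rho\bar y)\le nm\,(q/\bar q_n)^2h(\bar y)\le(q/\bar q_n)^2H(y).
\]
So $\theta_+=(q/\bar q_n)^2$ works.
\end{proof}

\subsection{Lowered Prices}

For $z\ge0$, let $\tilde h(z)=h(-z)=(1+z)\ln(1+z)-z$. This is the function in Bennett's inequality. Define
\[
L(z)=\frac z6+\sqrt{K(-z)/2}.
\]
The function $L$ is concave, so it lies below its tangents. At $z=0$ it has value $1$ and slope $1/3$. At $z=2$ the square root has value $1.2423\ldots$ and slope $0.0945\ldots$. Hence
\begin{equation}\label{eq:L}
L(z)\le1+z/3\qquad\text{and}\qquad L(z)\le1.054+0.262z .
\end{equation}

\begin{lemma}\label{lem:young}
For all $z,z'\ge0$, we have $zz'\le L(z')\big(\tilde h(z)+\tilde h(z')\big)$.
\end{lemma}

\begin{proof}
Let $t=z'/L(z')\in[0,6)$, so that $t/(1-t/6)=\sqrt{2\tilde h(z')}$. The convex conjugate of $\tilde h$ is $e^t-1-t$. Since $2\cdot6^k\le(k+1)(k+2)!$ for all $k\ge0$, comparing power series gives $e^t-1-t\le\frac12t^2(1-t/6)^{-2}$. Therefore $zt\le\tilde h(z)+e^t-1-t\le\tilde h(z)+\tilde h(z')$.
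\end{proof}

The following estimate is needed only when one firm is very large.

\begin{lemma}\label{lem:big}
Let $0<b\le\frac13$, $v=b(0.97-b)$ and $0\le z\le e^{1/(1-b)}-1$. Then
\[
(1+bz)(1+0.03/v)>L(z).
\]
\end{lemma}

\begin{proof}
Use the second bound in \eqref{eq:L} and multiply by $v$. It suffices to show that
\[
0.054\,v+zb\,(0.22414-1.232b+b^2)<0.03 .
\]
For $b\in[0.222,\frac13]$, the quadratic factor is negative and $0.054v<0.013$.

Let $b\le0.222$. The quadratic factor is then at most $(0.222-b)(1.011-b)$. The function $e^{1/(1-b)}-1$ is convex, and checking the two endpoints gives $z\le1.72+4.1b$. From $b^2\ge b/4-1/64$ we get $(1.72+4.1b)(1.011-b)\le1.81+1.4b$. So the left side is at most
\[
0.054\,b(0.97-b)+b(0.222-b)(1.81+1.4b)=0.4542b-1.5532b^2-1.4b^3 .
\]
Since $b^3\ge b^2/4-b/64$, this is at most $0.477b-1.9b^2\le0.477^2/7.6<0.03$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
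Put $z_i=-y_i\ge0$ and $\bar z_i=\sum_j\pi_{ij}z_j$. Then $X=\sum_im_iT_i$, where
\[
T_i=o_iz_i\,\frac{\rho_i\bar z_i}{1+\rho_i\bar z_i}.
\]
Suppose that $T_i\le\chi_i\big(\tilde h(z_i)+\tilde h(\bar z_i)\big)$ for some constants $\chi_i$. By the convexity of $\tilde h$,
\[
X\le\sum_{i<j}q_iq_j(\chi_i+\chi_j)\big(\tilde h(z_i)+\tilde h(z_j)\big).
\]
By \eqref{eq:pairs}, it remains to find such constants with $\chi_i+\chi_j<1$ for all $i\neq j$.

If $q_i\le2/3$, then $\rho_i\le1-q_i$ gives
\[
T_i\le\frac{q_iz_i\bar z_i}{1+(1-q_i)\bar z_i}\le\frac{q_iz_i\bar z_i}{1+\bar z_i/3}.
\]
By \eqref{eq:L} and Lemma~\ref{lem:young}, we may take $\chi_i=q_i$. For two such firms, $\chi_i+\chi_j\le1-q_0<1$.

At most one firm, say firm $1$, has $q_1>2/3$. In that case the hypothesis says that $q_0\ge0.03$ and that markups are nonnegative. Let $b=\rho_1<\frac13$. Every other firm has $q_j\le b$, and hence $z_j\le e^{x_j^*}-1\le e^{1/(1-b)}-1$. The same bound holds for $\bar z_1$. With $P_1$ defined as in \eqref{eq:P},
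\[
T_1=(1-b)\,\frac{P_1z_1\bar z_1}{1+b\bar z_1},\qquad
\frac1{P_1}=1+\frac{q_0}{q_1b}\ge1+\frac{0.03}{b(0.97-b)} .
\]
By Lemma~\ref{lem:big}, the ratio $P_1L(z)/(1+bz)$ is below $1$ on the compact interval containing $\bar z_1$. By Lemma~\ref{lem:young}, we may therefore take some $\chi_1<1-b$. Then $\chi_1+\chi_j<1-b+q_j\le1$.
\end{proof}

\subsection{The Threshold Theorem}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
The gain of firm $i$ from deviating to $\xi$ is
\[
(1-t)\big[u_i(\xi,x^*_{-i})-u_i(x^*)\big]+t\,\E_\tau\big[u_i(\xi,x_{-i})-u_i(x)\big].
\]
The first term is never positive. The expectation in the second is bounded above, and it is negative on a neighborhood of $x_i^*$. Outside that neighborhood, the first bracket is at most a negative constant, by unimodality. So for small $t$ the gain is negative for every $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cce}]
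The bounds on $q_n^*$ are Lemma~\ref{lem:const}.

\emph{The basic inequality.} Assume the hypothesis of uniqueness in (a) or (b). Then Lemmas~\ref{lem:up} and~\ref{lem:down} both apply, since a symmetric market has $q_i\le\frac12$. Write $y^+=\max(y,0)$ and $y^-=\min(y,0)$ coordinatewise. Then $H(y)=H(y^+)+H(y^-)$. Since $f$ is increasing, $X(y)\le X(y^+)+X(y^-)$. By \eqref{eq:sum},
\begin{equation}\label{eq:main}
\sum_i\rho_iR_i(x)\ \ge\ \frac{(1-\theta_+)H(y^+)+(1-\theta_-)H(y^-)}{D}\ \ge\ 0 .
\end{equation}

\emph{Uniqueness.} Profits are bounded, because $q_0>0$ and prices are nonnegative. In a CCE, $\E R_i\le0$ for all $i$. By \eqref{eq:main}, it follows that $\E R_i=0$ for all $i$, and that $x\ge x^*$ almost surely. Thus $x_i^*$ is an interior maximizer of $\xi\mapsto\E\,u_i(\xi,x_{-i})$, and so $\E\,\partial_iu_i(x_i^*,x_{-i})=0$. For $x_{-i}\ge x_{-i}^*$, this derivative is nonnegative, and it vanishes only at $x_{-i}=x_{-i}^*$. Hence $x=x^*$ almost surely. This proves (b) and one direction of (a).

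\emph{Collusion below the threshold.} Let the market be symmetric with $q_0<q_n^*$. Then \eqref{eq:threshold} fails at some $y\in(0,1)$. By Lemma~\ref{lem:identity}, the corresponding symmetric profile $\hat x>x^*$ has $R_i(\hat x)<0$ for all $i$. Lemma~\ref{lem:perturb} gives a CCE supported on $x^*$ and $\hat x$. Every firm earns more than its Nash profit in it, since $u_i(\hat x)>u_i(x_i^*,\hat x_{-i})>u_i(x^*)$. By Lemma~\ref{lem:script} with a rational $t$, external-regret minimizers realize this CCE on any grid that contains the two prices.

\emph{The rate.} Under the hypothesis of (c), both $\theta_\pm$ are below $1$. On the compact price range, $D$ is bounded above and $h(y_i)$ is at least a positive constant times $(x_i-x_i^*)^2$. So \eqref{eq:main} gives $\sum_i\rho_iR_i(x)\ge c\|x-x^*\|^2$ for some $c>0$.

Let $\tilde x_i$ be a grid markup within $\eb$ of $x_i^*$. The derivative $\partial_iu_i$ is Lipschitz on the range and vanishes at $x^*$. Hence
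\[
|u_i(\tilde x_i,x_{-i})-u_i(x_i^*,x_{-i})|\le C_2\,\eb\,\big(\eb+\|x-x^*\|\big).
\]
Let $V=\frac1T\sum_t\|x^t-x^*\|^2$. Averaging over the rounds and applying Cauchy--Schwarz gives
\[
cV\le n\Big(\frac{\mathrm{Reg}(T)}T+C_2\eb^2+C_2\eb\sqrt V\Big).
\]
This implies (c).
\end{proof}

\begin{remark}[Pricing Below Cost]\label{rem:cost}
The proviso in Theorem~\ref{thm:cce}(b) is necessary. Take a duopoly with $q_1=0.92$ and $q_2=q_0=0.04>q_2^*$, and with costs large enough that the following prices are nonnegative.
\begin{itemize}
\item At $y=(-10^4,-100)$, where firm $2$ prices below cost, $B_1<-9000$ and $B_2<400$.
\item At $y=(0.99,0.45)$, we have $B_1<1$ and $B_2<-0.07$.
\end{itemize}
Give the first point weight proportional to its value of $D$, and the second $7000$ times its value of $D$. Then $\E R_1<0$ and $\E R_2<0$, and Lemma~\ref{lem:perturb} yields a CCE other than $p^*$.
\end{remark}

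\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Take $\xi'$ slightly above $x_2^*$. Put $\xi_1=F_1(\xi')>x_1^*$ and $\xi_2=F_2(\xi_1)>x_2^*$. Both firms earn more at $(\xi_1,\xi_2)$ than at $x^*$. Firm $2$ does because it best responds to a higher price. Firm $1$ does because the derivative of $\xi\mapsto u_1(\xi,F_2(\xi))$ at $x_1^*$ is $\partial_2u_1\cdot F_2'>0$.

Consider the script that plays $(\xi_1,\xi_2)$, $x^*$ and $(\xi_1,\xi')$ with positive rational frequencies $1-b-b'$, $b$ and $b'$, where $b<\eta$. Use any grids that contain these markups.

Each of the two markups of firm $1$ is a best response in some round. In the first two profiles, firm $2$ plays its unique best response, and these two responses differ. So when $b'=0$, the script beats all fixed prices of firm $2$ by a positive margin, and it still does so for small $b'>0$. For small $b'$, both average profits also remain above Nash. By Lemma~\ref{lem:script}, the script can be played by a DA agent for firm $1$ and an external-regret minimizer for firm $2$.
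\end{proof}

\end{document}
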